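\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Ob}{\overline{O}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\Pn}{\mathbb{P}_n}

\title{Nonparametric Identification and Estimation for Studies with \\ Outcome-Driven Visits and Treatment Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Summary:} In many clinical studies, outcomes are recorded and treatment is revised only at visits, and patients attend because of how they currently feel. It has been unclear whether such data can determine the outcome distribution, or the effect of another monitoring and treatment policy, without a structural model, an exclusion restriction, or a known selection function. We show that the answer depends on the roughness of the outcome trajectories. The visit intensity may be an unknown function of the whole observed history and of the unobserved current outcome, provided it is bounded away from zero and infinity and is Lipschitz in time and in that outcome. If the trajectories have zero quadratic variation, which is itself a property of the observed data, then the intensity, the law of the outcome process, and its law under other policies are all identified. For Brownian trajectories this fails. Our argument applies inverse intensity weighting to the change in outcome between two close visits, where the unknown selection leaves only a second-order remainder. It leads to an estimator that needs no outcome model. For $\beta$-H\"older trajectories with $1/2<\beta\le1$, and smooth intensities that depend on the history through the last visit, the mean squared error for the time-averaged mean is $O(n^{-(2\beta-1)/(2\beta+1)})$. This rate is minimax up to a logarithmic factor.

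\section{Introduction}

In clinic-based cohorts and electronic health records, a patient's outcome is recorded only at visits, and treatment is revised at those same visits. Often the outcome itself prompts the visit. A patient whose condition has worsened since the last appointment is more likely to come in today than one with an identical chart whose condition has not. We call such visits \emph{outcome-driven}. They cause two difficulties. The recorded outcomes do not represent the population, so even the mean trajectory is in doubt. Also, the timing of monitoring is confounded by a variable that is unmeasured between visits, which puts in doubt the effect of any change in monitoring policy.

The problem goes back at least to Gr\"uger, Kay, and Schumacher (1991), who distinguished patient self-selection from examination schemes that can be ignored. Later work has taken four routes. Lin, Scharfstein, and Rosenheck (2004) and Sang, Kong, and Yang (2025) assumed that visits depend only on the observed past, and Robins, Orellana, and Rotnitzky (2008) and Neugebauer et al.\ (2017) identified the effects of monitoring policies under assumptions of the same kind. Other authors have specified a joint model, using shared random effects (Liang, Lu, and Ying, 2009; Yang, Shi, and Mukherjee, 2026) or a Markov or multistate structure (Duffie and Glynn, 2004; Lange et al., 2015; Cook and Lawless, 2021). In discrete time, Li et al.\ (2023) and D\'iaz (2026) let an outcome drive its own missingness, but exclude other variables from the missingness mechanism so that these can serve as shadow variables. Finally, Smith et al.\ (2022), Yiu and Su (2025), and Gao et al.\ (2026) let the visit intensity depend on both the observed past and the current outcome. They treat the second dependence as known, and vary it in a sensitivity analysis.

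This leaves a basic question open. Suppose the intensity is an \emph{unspecified} function of the observed past and the current outcome, and the outcome process follows no structural model. When are its distribution and the effects of policies identified? The usual view is that dependence on the current outcome cannot be learned from the data (Smith et al., 2022; Sang et al., 2025; Yiu and Su, 2025). This view is natural by analogy with missing data, where every nonignorable model has an ignorable counterpart with the same fit (Molenberghs et al., 2008).

Here we show that in continuous time there is a threshold. If trajectories have zero quadratic variation, then the intensity and all policy effects are identified (Theorem 1 and Corollary 1). This holds with a bounded expected number of visits per patient, and it needs no Markov property, shadow variable, or separable form for the intensity. For Brownian trajectories even the mean is not identified (Theorem 2). We also find the minimax rate for the time-averaged mean, up to a logarithmic factor (Theorems 3 and 4). Its exponent decreases to zero as the H\"older exponent of the trajectories decreases to $1/2$.

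Our starting point is an idea of Smith et al.\ (2022). They observed that an outcome-dependent intensity is equivalent to a tilt of the outcome distribution. They used this to estimate time integrals by inverse intensity weighting, with a remainder in which the error in the weight is multiplied by a second small factor. Their tilt is known and is applied to the level of the outcome. We apply an unknown tilt to the \emph{change} in outcome between two close visits. The error in the weight is then of the same size as the change, so the remainder is a quadratic variation. Several other ingredients are also borrowed. Yiu and Su (2025) estimated visit weights from balancing equations, and Duffie and Glynn (2004) built moment conditions from test functions of randomly sampled Markov processes. Our uniqueness proof is a version of the energy argument for transport equations (see DiPerna and Lions, 1989), using the regularized increments of Russo and Vallois (1993). Identification from rare, closely spaced visits is an instance of the thin-set identification described by Khan and Tamer (2010).

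Section 2 describes the setting, Section 3 treats identification, and Section 4 treats estimation. Section 5 discusses limitations. Proofs are in Appendices A and B.

\section{Background}

\subsection{Setting and notation}

Follow-up runs over $[0,1]$. An outcome $Y(t)\in\mathbb{R}^d$, which may include covariates, is measured at baseline and at visit times $0<T_1<\dots<T_N<1$. We put $T_0=0$, $T_k=\infty$ for $k>N$, and $Y_k=Y(T_k)$. At visit $k$, after $Y_k$ is measured, an action $A_k$ is chosen from a finite set $\mathcal{A}$. The action $0\in\mathcal{A}$ leaves care unchanged. A study without treatment decisions has $\mathcal{A}=\{0\}$.

The record through visit $k$ is $O_k=\{Y_0,(T_j,Y_j,A_j)_{j\le k}\}$, and the observed data are $O=O_N$. The observed past at time $t$ is $\Ob(t)=O_k$ for $T_k<t\le T_{k+1}$. We write $o\oplus(t,y,a)$ for the record $o$ with one visit appended.

A \emph{plan} $\bp$ is a finite, possibly empty, list of increasing times with an action at each. The measure $d\bp$ is Lebesgue measure on the times and counting measure on the length and the actions. A patient's unobserved characteristics $L$, taking values in a standard Borel space, determine a potential trajectory $Y^{\bp}$ for each plan. We take $Y^{\bp}(t)$ to be jointly measurable in $(t,\bp,L)$. The actual trajectory $Y$ is the one for the plan actually followed.

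\begin{assumption}[Potential outcome assumption]
Each $Y^{\bp}$ is continuous. The value $Y^{\bp}(t)$ depends on $\bp$ only through its entries that have a nonzero action and a time before $t$.
\end{assumption}

Thus a visit affects the outcome only through the care given, as in the no direct effect assumption of Robins et al.\ (2008). Let $Z_k$ be the potential trajectory for the plan $(T_j,A_j)_{j\le k}$. Then $Y=Z_k$ up to time $T_{k+1}$, and $Z_{k+1}=Z_k$ if $A_{k+1}=0$.

\subsection{Outcome-driven visits and tilting}

\begin{assumption}[Visit and treatment assumption]
Given $L$ and $O_k$, the hazard of the next visit at time $t>T_k$ is $\rho\{t,O_k,Z_k(t)\}$. Given also that this visit occurs at $t$, the action has distribution $\pi\{\cdot\mid t,O_k,Z_k(t)\}$.
\end{assumption}

Without treatment decisions, this is the non-future dependence assumption of Smith et al.\ (2022) and Yiu and Su (2025). A \emph{model} $M$ consists of a law for $L$, the potential trajectories, and the measurable functions $\rho$ and $\pi$. By Bayes' rule,
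\[
dF\{y\mid \text{visit at }t,\Ob(t)\}\ \propto\ \rho\{t,\Ob(t),y\}\,dF\{y\mid\Ob(t)\}.
\]
So the outcome distribution among patients seen at $t$ is a tilted version of the distribution among all patients with the same past. Smith et al.\ (2022) take $\rho(t,o,y)$ proportional to $e^{-\alpha y}$ for a given $\alpha$. We leave the tilt unspecified, and allow it to differ across times and histories.

\section{Identification framework}

\subsection{Additional assumptions}

For a measurable function $\phi(t,o,y)$, with $t$ ranging from the last time in $o$ to $1$, define
\[
\|\phi\|_{\rm L}=\sup|\phi|+\sup\frac{|\phi(t,o,y)-\phi(t',o,y')|}{|t-t'|+|y-y'|},\qquad
\|\phi\|^2=E\int_0^1\phi\{t,\Ob(t),Y(t)\}^2dt .
\]
We call $\phi$ \emph{regular} if $\|\phi\|_{\rm L}<\infty$. This requires no continuity in $o$.

\begin{assumption}[Positivity and Lipschitz assumption]
For some finite $K$, we have $\rho\ge1/K$, $\pi\ge1/K$, and $\|\rho\|_{\rm L}\le K$.
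\end{assumption}

For $0<h<1$, let
\[
J_k=1(A_k=0,\ T_k\le1-h,\ T_{k+1}\le T_k+h)
\]
indicate that visits $k$ and $k+1$ form a \emph{close pair}. With $\delta(y,y')=\min(|y-y'|,1)$, put
\[
V(h)=h^{-2}E\sum_{k\ge1}J_k\,\delta(Y_k,Y_{k+1})^2 .
\]

\begin{assumption}[Zero quadratic variation assumption]
$\liminf_{h\to0}V(h)=0$.
\end{assumption}

Assumption 4 involves only the law of the observed data. To interpret it, note that given $L$ the intensity of close pairs at times $(t,t+r)$ lies between $K^{-3}e^{-K}$ and $K^2$. When $\mathcal{A}=\{0\}$, it follows that $V(h)$ is within constant factors of
\[
h^{-2}\int_0^h\int_0^{1-h}E\,\delta\{Y(t),Y(t+r)\}^2\,dt\,dr .
\]
Assumption 4 then holds whenever $\sup_tE|Y(t+r)-Y(t)|^2=o(r)$. Examples are polynomial or spline growth curves with square-integrable random coefficients, integrated Ornstein--Uhlenbeck processes, and fractional Brownian motion with Hurst index above $1/2$. For general $\mathcal{A}$, suppose all of a patient's potential trajectories are $\beta$-H\"older with a common square-integrable constant. Then $V(h)=O(h^{2\beta-1})$, so $\beta>1/2$ suffices.

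\subsection{Intensity weighting of close pairs}

Define
\[
\gamma(t,o,y)=\pi(0\mid t,o,y)\,\rho\{t,o\oplus(t,y,0),y\},\qquad \nu=\rho\gamma .
\]
Close pairs begin at a rate of about $h\nu$. The factor $\gamma$ is identified directly, since the outcome is known immediately after a visit. The difficulty lies in $\rho$.

Let $\phi$ be regular with $\phi(1,\cdot,\cdot)=0$. Consider the total change of $\phi\{t,\Ob(t),Y(t)\}$ within the gaps between visits. We can measure this change in two ways. Summing the differences between the ends of each gap gives
\[
D(\phi)=\sum_{k=1}^N\phi(T_k,O_{k-1},Y_k)-\sum_{k=0}^N\phi(T_k,O_k,Y_k),
\]
which needs no weights. Alternatively, close pairs sample the rate of change, and we can weight them by a candidate $W$ for $1/\nu$:
\[
G_h(W,\phi)=\frac{2}{h^2}\sum_{k\ge1}J_k\,W(T_k,O_{k-1},Y_k)\big\{\phi(T_{k+1},O_{k-1},Y_{k+1})-\phi(T_k,O_{k-1},Y_k)\big\}.
\]
Both values of $\phi$ in a summand use the same history $O_{k-1}$. The next result says that the two measurements agree on average for the correct weight, and that an explicit test function detects an incorrect one. Let
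\[
\kappa(t)=\frac{e^{K(1-t)}-1}{K},\qquad \omega_k(h)=\sup_{|t-u|\le h}\delta\{Z_k(t),Z_k(u)\},\qquad e(h)=V(h)+h+E\sum_{k=0}^N\omega_k(h).
\]
Since $EN\le K$ and trajectories are continuous, dominated convergence gives $e(h)=V(h)+o(1)$.

\begin{proposition}
Under Assumptions 1--3:
\begin{enumerate}[(a)]
\item For every regular $\phi$ with $\phi(1,\cdot,\cdot)=0$, we have $|E\{G_h(1/\nu,\phi)-D(\phi)\}|\le Ce(h)$.
\item If $\chi=W\nu-1$ is regular, then $E\{G_h(W,\kappa\chi)-D(\kappa\chi)\}\le-\tfrac12\|\chi\|^2+Ce(h)$.
\end{enumerate}
The constant $C$ depends only on $K$ and on a bound for $\|\phi\|_{\rm L}$ or $\|\chi\|_{\rm L}$.
\end{proposition}

\noindent We prove this in Appendix A.1.

\subsection{Identification of the intensity and of policy effects}

\begin{theorem}
Let $M$ and $M'$ satisfy Assumptions 1--3 and give the same law of $O$. Then, with the norm computed under $M$,
\[
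\|\rho/\rho'-1\|^2\le C\liminf_{h\to0}V(h),
\]
where $C$ depends only on $K$. In particular, $\rho$ is identified under Assumption 4.
\end{theorem}

A \emph{policy} is a pair $(\rho^*,\pi^*)$ that replaces $(\rho,\pi)$ in Assumption 2. Here $\rho^*$ is any bounded, nonnegative, measurable intensity, and $\pi^*$ is any treatment rule, possibly deterministic. Write $\rho_k=\rho(T_k,O_{k-1},Y_k)$ and $\pi_k=\pi(A_k\mid T_k,O_{k-1},Y_k)$. For $I\subseteq\{1,\dots,N\}$, let $O_I$ consist of $Y_0$ and the visits in $I$. Let $O^{\bp}$ be the record that would result from following the plan $\bp$.

\begin{cor}
Under Assumptions 1--3, for every measurable $g\ge0$,
\begin{equation}\label{eq:iiw}
\int E\,g(O^{\bp})\,d\bp=E\sum_{I\subseteq\{1,\dots,N\}}g(O_I)\,\frac{\prod_{k\notin I}1(A_k=0)}{\prod_{k=1}^N\pi_k\ \prod_{k\in I}\rho_k}.
\end{equation}
If Assumption 4 also holds, then the law of $O$ determines:
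\begin{enumerate}[(i)]
\item the law of the trajectory $Y^{\bp}$ for almost every plan, including the empty plan;
\item the joint law of the trajectory, visits, and actions under every policy;
\item the joint law of the actual trajectory $Y$ and the record $O$.
\end{enumerate}
\end{cor}

\noindent Both results are proved in Appendix A.2. They imply that, under Assumptions 1--4, the observed law determines whether visits depend on the current outcome at all.

\subsection{Limits of identification}

Neither zero quadratic variation nor the Lipschitz condition can simply be dropped.

\begin{theorem}
Let $\mathcal{A}=\{0\}$ and $d=1$. In each case below there are two models with the same law of $O$ and different values of $EY(t)$ at every $t>0$.
\begin{enumerate}[(a)]
\item Both models satisfy Assumptions 1--3 and $E|Y(t)-Y(s)|^2\le2|t-s|$, so that $V(h)$ is bounded. In one of them $Y$ is standard Brownian motion.
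\item Both models have linear trajectories and satisfy Assumptions 1--4, except that in one of them the bounded intensity $\rho$ is discontinuous at $y=0$.
\end{enumerate}
\end{theorem}

\noindent The constructions are in Appendix A.3. In each pair, one model has visits that are independent of the outcome.

\section{Estimation}

\subsection{Modeling the weights}

We observe $n$ independent copies of $O$, and write $\Pn$ for the sample average. The target is
\[
\psi=E\int_0^1g\{t,Y(t)\}\,dt
\]
for a given measurable $g$ with $|g|\le1$. For bounded outcomes, this covers the coefficients of the mean curve in a spline basis, after rescaling. We need a quantitative form of Assumption 4 and a model for the weights.

\begin{assumption}[H\"older assumption]
For some $\beta\in(1/2,1]$, $|Y^{\bp}(t)-Y^{\bp}(s)|\le|t-s|^\beta$ for all $\bp$, $s$, and $t$.
\end{assumption}

\begin{assumption}[Weight model assumption]
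The function $1/\nu$ belongs to a known class $\mathcal{W}$ whose members satisfy $W\ge1/K'$ and $\|W\|_{\rm L}\le K'$. For some $\tau<2$ and all $\epsilon>0$, the logarithm of the $\epsilon$-covering number of $\mathcal{W}$ in $\|\cdot\|_{\rm L}$ is at most $K'\epsilon^{-\tau}$.
\end{assumption}

\subsection{Estimation of the mean outcome}

Set $h=n^{-1/(2\beta+1)}$ and proceed as follows.
\begin{enumerate}[1.]
\item Form the class of test functions $\Phi=\{\kappa(W_1/W_2-1):W_1,W_2\in\mathcal{W}\}$.
\item From a countable dense subset of $\mathcal{W}$, choose the first $\widehat W$ that minimizes, to within $1/n$, the imbalance
\[
\mathcal{Q}_n(W)=\sup_{\phi\in\Phi}\big|\Pn\{G_h(W,\phi)-D(\phi)\}\big| .
\]
\item Compute $\widehat\psi=\Pn\big\{h^{-1}\sum_{k\ge1}J_k\,\widehat W(T_k,O_{k-1},Y_k)\,g(T_k,Y_k)\big\}$.
\end{enumerate}

\begin{theorem}
Under Assumptions 1--3, 5, and 6, for $n\ge2$,
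\[
E\|\widehat W\nu-1\|^2+E(\widehat\psi-\psi)^2\le Cn^{-(2\beta-1)/(2\beta+1)},
\]
where $C$ depends only on $K$, $K'$, and $\tau$.
\end{theorem}

\noindent Appendix B.1 contains the proof.

\subsection{The optimal rate}

Let $\mathcal{A}=\{0\}$ and $d=1$, and fix an integer $m\ge4$. Let $\mathcal{M}(\beta,m)$ be the set of models with the following two properties.
\begin{enumerate}[(i)]
\item The trajectories take values in $[-1,1]$ and satisfy Assumption 5. Their law is otherwise arbitrary.
\item The intensity is a function $\rho(t,s,x,y)\in[1/2,2]$, where $s$ and $x$ are the time and outcome of the last measurement. Its partial derivatives of orders $1,\dots,m$ are continuous and bounded by $1$ on $\mathcal{D}=\{0\le s\le t\le1\}\times[-1,1]^2$.
\end{enumerate}

\begin{theorem}
Let $1/2<\beta\le1$ and $\psi=\int_0^1EY(t)\,dt$. There are $c,C>0$, depending only on $\beta$ and $m$, such that for all large $n$
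\[
c\,n^{-\frac{2\beta-1}{2\beta+1}}(\log n)^{-2m-18}\ \le\ \inf_{\widetilde\psi}\sup_{\mathcal{M}(\beta,m)}E(\widetilde\psi-\psi)^2\ \le\ C\,n^{-\frac{2\beta-1}{2\beta+1}} ,
\]
where the infimum is over all estimators.
\end{theorem}

\noindent The proof is in Appendix B.2. For Lipschitz trajectories the root mean squared error is therefore $n^{-1/6}$, up to a logarithmic factor. Assuming more derivatives for the intensity does not improve the exponent.

\section{Discussion}

When trajectories are smoother than Brownian motion, closely spaced visits show how the outcome is moving, with negligible distortion from selection at the second visit. This motion must add up to the changes seen across long gaps, and only one set of regular weights makes it do so. The dependence of visits on the current outcome is then an estimable quantity, although the rate is slow.

The assumptions limit where this applies. We require that visits can occur arbitrarily close together, that some visits leave care unchanged, and that no latent factor other than the current outcome drives them. Assumption 4 fails for outcomes with jumps or independent measurement error. Such a failure is visible in the observed law, and sensitivity analysis remains the appropriate tool in those studies.

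Our results are theoretical, and we have not studied computation, finite-sample performance, or confidence intervals. The rates concern the mean under the observed policy, while for other policies we prove identification only. The bandwidth uses knowledge of $\beta$, and we have not determined the logarithmic factor in Theorem 4.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Cook, R. J. and Lawless, J. F. (2021). Independence conditions and the analysis of life history studies with intermittent observation. \emph{Biostatistics} \textbf{22}, 455--481.

D\'iaz, I. (2026). Longitudinal causal inference under informative missingness using the self-censoring model. arXiv:2610.09234.

DiPerna, R. J. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. \emph{Inventiones Mathematicae} \textbf{98}, 511--547.

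Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. \emph{Econometrica} \textbf{72}, 1773--1808.

Gao, Y., Yang, S., Varadhan, R., Redd, A., Apter, A. J., and Scharfstein, D. O. (2026). Sensitivity analysis for trials with irregular and informative assessment times: Marginal mean models and sensitivity parameter selection. arXiv:2610.25454.

Gr\"uger, J., Kay, R., and Schumacher, M. (1991). The validity of inferences based on incomplete observations in disease state models. \emph{Biometrics} \textbf{47}, 595--605.

Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} \textbf{78}, 2021--2042.

Lange, J. M., Hubbard, R. A., Inoue, L. Y. T., and Minin, V. N. (2015). A joint model for multistate disease processes and random informative observation times, with applications to electronic medical records data. \emph{Biometrics} \textbf{71}, 90--101.

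Li, Y., Miao, W., Shpitser, I., and Tchetgen Tchetgen, E. J. (2023). A self-censoring model for multivariate nonignorable nonmonotone missing data. \emph{Biometrics} \textbf{79}, 3203--3214.

Liang, Y., Lu, W., and Ying, Z. (2009). Joint modeling and analysis of longitudinal data with informative observation times. \emph{Biometrics} \textbf{65}, 377--384.

Lin, H., Scharfstein, D. O., and Rosenheck, R. A. (2004). Analysis of longitudinal data with irregular, outcome-dependent follow-up. \emph{Journal of the Royal Statistical Society, Series B} \textbf{66}, 791--813.

Molenberghs, G., Beunckens, C., Sotto, C., and Kenward, M. G. (2008). Every missingness not at random model has a missingness at random counterpart with equal fit. \emph{Journal of the Royal Statistical Society, Series B} \textbf{70}, 371--388.

Neugebauer, R., Schmittdiel, J. A., Adams, A. S., Grant, R. W., and van der Laan, M. J. (2017). Identification of the joint effect of a dynamic treatment intervention and a stochastic monitoring intervention under the no direct effect assumption. \emph{Journal of Causal Inference} \textbf{5}.

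Robins, J., Orellana, L., and Rotnitzky, A. (2008). Estimation and extrapolation of optimal treatment and testing strategies. \emph{Statistics in Medicine} \textbf{27}, 4678--4721.

Russo, F. and Vallois, P. (1993). Forward, backward and symmetric stochastic integration. \emph{Probability Theory and Related Fields} \textbf{97}, 403--421.

Sang, P., Kong, D., and Yang, S. (2025). Functional principal component analysis with informative observation times. \emph{Biometrika} \textbf{112}. arXiv:2203.14760.

Smith, B. B., Gao, Y., Yang, S., Varadhan, R., Apter, A. J., and Scharfstein, D. O. (2022). Semi-parametric sensitivity analysis for trials with irregular and informative assessment times. arXiv:2204.11979.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

Yang, C.-H., Shi, X., and Mukherjee, B. (2026). Joint modeling of longitudinal EHR data with shared random effects for informative visiting and observation processes. arXiv:2602.15374.

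Yiu, S. and Su, L. (2025). Accommodating informative visit times for analysing irregular longitudinal data: A sensitivity analysis approach with balancing weights estimators. \emph{Journal of the Royal Statistical Society, Series C} \textbf{74}. arXiv:2305.16018.

\endgroup

\section*{Appendix A: Identification}

In both appendices, $c$ and $C$ are positive constants that may change from line to line.

\subsection*{Appendix A.1: Proof of Proposition 1}

\begin{proof}
Fix $k\ge0$, and on the event $N\ge k$ condition on $(L,O_k)$. Put $s=T_k$, $Z=Z_k$, $\varepsilon=h+\omega_k(h)$, and $\delta_{t,r}=\delta\{Z(t),Z(t+r)\}$. For any function $f(t,o,y)$, abbreviate $f\{t,O_k,Z(t)\}$ to $f(t)$. If $f$ is regular and $r\le h$, then
\begin{equation}\label{eq:inc}
|f(t+r)-f(t)|\le2\|f\|_{\rm L}(r+\delta_{t,r})\le2\|f\|_{\rm L}\,\varepsilon .
\end{equation}
The conditional probability of no visit in $(s,t]$ is $S(t)=\exp\{-\int_s^t\rho(u)du\}$. Hence, for bounded $f$,
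\begin{equation}\label{eq:occ}
E\sum_{k=0}^N\int_{s}^1S(t)f(t)\,dt=E\int_0^1f\{t,\Ob(t),Y(t)\}\,dt ,
\end{equation}
and
\begin{equation}\label{eq:D}
E\,D(\phi)=E\sum_{k=0}^N\Big\{\int_s^1S\rho\phi\,dt-\phi(s)\Big\}.
\end{equation}

\medskip\noindent\underline{Part 1: the tilt at the second visit.}

Let $o_t=O_k\oplus(t,Z(t),0)$. By Assumptions 1 and 2, the conditional density of $\{T_{k+1}=t,\ A_{k+1}=0,\ T_{k+2}=t+r\}$ is
\[
p(t,r)=S(t)\nu(t)\,\frac{\rho\{t+r,o_t,Z(t+r)\}}{\rho\{t,o_t,Z(t)\}}\exp\Big[-\int_t^{t+r}\rho\{u,o_t,Z(u)\}du\Big].
\]
By Assumption 3,
\begin{equation}\label{eq:tilt}
|p(t,r)-S(t)\nu(t)|\le C(r+\delta_{t,r})\,p(t,r).
\end{equation}
Define $I_r(F,\xi)=\int_s^{1-h}F(t)\{\xi(t+r)-\xi(t)\}dt$, with $I_r=0$ if $s\ge1-h$. The summand of $G_h(W,\phi)$ with index $k+1$ has conditional mean
\[
\frac2{h^2}\int_0^hI_r\{p(\cdot,r)W,\phi\}\,dr .
\]
Replacing $p$ by $S\nu$, and using $W\nu=1+\chi$, gives
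\begin{equation}\label{eq:G}
E\,G_h(W,\phi)=E\sum_{k=0}^N\frac2{h^2}\int_0^h\{I_r(S,\phi)+I_r(S\chi,\phi)\}\,dr+\mathit{Rem}.
\end{equation}
The remainder integrates the product of the error \eqref{eq:tilt} and the increment \eqref{eq:inc}. Since $E\sum_kJ_k\le K^2h$,
\[
|\mathit{Rem}|\le Ch^{-2}E\sum_{k\ge1}J_k\{h^2+\delta(Y_k,Y_{k+1})^2\}\le C\{h+V(h)\}.
\]

\medskip\noindent\underline{Part 2: summation by parts.}

Let $F$ be a bounded Lipschitz function on $[s,1]$, and let $\xi$ be regular. We claim that, uniformly in $0<r\le h$,
\begin{equation}\label{eq:parts}
r^{-1}I_r(F,\xi)=F(1)\xi(1)-F(s)\xi(s)-\int_s^1F'\xi\,dt+O(\varepsilon).
\end{equation}
If $s\ge1-h$, both sides are $O(\varepsilon)$. Otherwise, write the integrand of $I_r$ as
\[
(F\xi)(t+r)-(F\xi)(t)-\{F(t+r)-F(t)\}\,\xi(t+r).
\]
Integrating over $t$ gives
\[
I_r(F,\xi)=\int_{1-h}^{1-h+r}F\xi\,dt-\int_s^{s+r}F\xi\,dt-\int_0^r\int_{s+v}^{1-h+v}F'(t)\,\xi(t+r-v)\,dt\,dv ,
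\]
and \eqref{eq:parts} follows from \eqref{eq:inc}.

Take $F=S$ and $\xi=\phi$. We have $S'=-\rho S$, $S(s)=1$, $\phi(1)=0$, and $2h^{-2}\int_0^hr\,dr=1$. So \eqref{eq:D}, \eqref{eq:G}, and \eqref{eq:parts} give
\begin{equation}\label{eq:main}
E\{G_h(W,\phi)-D(\phi)\}=E\sum_{k=0}^N\frac2{h^2}\int_0^hI_r(S\chi,\phi)\,dr+O\{e(h)\}.
\end{equation}
Setting $\chi=0$ proves (a).

\medskip\noindent\underline{Part 3: the energy inequality.}

Now let $\phi=\kappa\chi$. Since $x(x'-x)\le(x'^2-x^2)/2$ and $\kappa\ge0$,
\[
\chi(t)\{\phi(t+r)-\phi(t)\}\le\{\kappa(t+r)-\kappa(t)\}\chi(t)\chi(t+r)+\tfrac12\kappa(t)\{\chi(t+r)^2-\chi(t)^2\}.
\]
Multiply by $S(t)/r$ and integrate. Use \eqref{eq:inc} for the first term, and \eqref{eq:parts} with $F=S\kappa$ and $\xi=\chi^2$ for the second. Since $\kappa(1)=0$,
\begin{align*}
r^{-1}I_r(S\chi,\kappa\chi)&\le\int_s^1S\kappa'\chi^2dt-\tfrac12\kappa(s)\chi(s)^2-\tfrac12\int_s^1(S\kappa)'\chi^2dt+C\varepsilon\\
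&\le\tfrac12\int_s^1S(\kappa'+\rho\kappa)\chi^2dt+C\varepsilon .
\end{align*}
By construction $\kappa'+\rho\kappa\le\kappa'+K\kappa=-1$. Substituting into \eqref{eq:main} and using \eqref{eq:occ} proves (b).
\end{proof}

\subsection*{Appendix A.2: Proofs of Theorem 1 and Corollary 1}

\begin{proof}[Proof of Theorem 1]
On the event $N\ge k$, almost surely,
\begin{align*}
\pi(a\mid T_k,O_{k-1},Y_k)&=P(A_k=a\mid T_k,O_{k-1},Y_k),\\
\rho(T_k,O_k,Y_k)&=\lim_{j\to\infty}j\,P(T_{k+1}\le T_k+1/j\mid O_k).
\end{align*}
The second identity holds given $(L,O_k)$ by continuity, and then given $O_k$ by bounded convergence. Both right sides depend only on the law of $O$. Hence, almost surely, $\pi_k=\pi_k'$ at every visit, and $\gamma=\gamma'$ at $(T_k,O_{k-1},Y_k)$ whenever $A_k=0$.

Let $\chi=\rho/\rho'-1$, which has $\|\chi\|_{\rm L}\le C$. Let $\phi=\kappa\chi$ and $W=1/(\rho'\gamma)$. Then $W\nu-1=\chi$, and $G_h(W,\phi)=G_h(1/\nu',\phi)$ almost surely. The statistic $G_h(W,\phi)-D(\phi)$ is a function of $O$, so it has the same mean in both models. By Proposition 1(a) under $M'$, this mean is at least $-C\{V(h)+o(1)\}$. By Proposition 1(b) under $M$, it is at most $-\|\chi\|^2/2+C\{V(h)+o(1)\}$. Comparing the two bounds and letting $h\to0$ proves the theorem.
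\end{proof}

\begin{proof}[Proof of Corollary 1]
Given $L$, the plan that is followed has density
\[
f(\bp,Y^{\bp})=\prod_k\rho_k\pi_k\ \exp\Big[-\int_0^1\rho\{t,\Ob(t),Y^{\bp}(t)\}dt\Big]
\]
with respect to $d\bp$, where all histories are computed from $\bp$ and $Y^{\bp}$. On the right of \eqref{eq:iiw}, split the realized plan into the entries in $I$, now called $\bp$, and the remaining entries. Only remaining entries with action $0$ contribute, so the trajectory is $Y^{\bp}$ and $O_I=O^{\bp}$. After cancellation of the weights, the density reduces to $\prod_{k\notin I}\rho_k\exp(-\int\rho\,dt)$. For fixed $L$ and $\bp$, this is the density of the remaining times under a counting process with bounded intensity, whose history includes the visits in $\bp$. It integrates to one, and \eqref{eq:iiw} follows.

Now let $M$ and $M'$ give the same law of $O$, and let Assumption 4 hold. By Theorem 1, under $M$,
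\[
E\sum_k1(\rho_k\ne\rho_k')=E\int_0^1\rho\,1(\rho\ne\rho')\,dt=0 .
\]
Thus the right side of \eqref{eq:iiw} is the same in both models, and so is the law of $O^{\bp}$ for almost every $\bp$. Add $l$ entries with action $0$ to $\bp$. By Fubini's theorem, for almost every $\bp$ and every $l$, the law of $\{Y^{\bp}(u_1),\dots,Y^{\bp}(u_l)\}$ is the same in both models for almost all $(u_1,\dots,u_l)$. Continuity extends this to all times, which proves (i).

Write $P^{\bp}$ for the common law of $Y^{\bp}$. Under a policy, the plan and trajectory have law $f^*(\bp,z)P^{\bp}(dz)\,d\bp$, where $f^*$ is $f$ with $(\rho^*,\pi^*)$ in place of $(\rho,\pi)$. This proves (ii). Finally, the actual laws under $M$ and $M'$ have densities $f$ and $f'$ with respect to the same measure $P^{\bp}(dz)\,d\bp$. We have shown that $f=f'$ almost surely under $M$. Both densities integrate to one, so the laws coincide, which proves (iii).
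\end{proof}

\subsection*{Appendix A.3: Proof of Theorem 2}

The following construction is also used for Theorem 4. Let $X$ be a continuous centered Gaussian process with independent increments and $X(0)=0$. Suppose its variance $v(t)$ is strictly increasing. For $0<\theta\le1/20$ put
\[
H(t,z)=1+\theta e^{\{v(t)-v(1)\}/2}\sin z ,
\]
so that $H\{t,X(t)\}$ is a martingale on $[0,1]$. For $s\le u\le t$ with $s<t$, let $R=\{v(u)-v(s)\}/\{v(t)-v(s)\}$. The mean of $H\{u,X(u)\}$ given $X(s)=x$ and $X(t)=z$ is
\begin{equation}\label{eq:bridge}
\overline H_u=1+\theta\exp\Big[\tfrac12\big\{v(u)-v(1)-R(1-R)(v(t)-v(s))\big\}\Big]\sin\{x+R(z-x)\}.
\end{equation}
Define
\begin{equation}\label{eq:varrho}
\varrho(t,s,x,z)=\frac{H(t,z)}{H(s,x)-\int_s^te^{t-u}\{\overline H_u-H(s,x)\}\,du}.
\end{equation}
The denominator is within $5\theta$ of $1$, so $\varrho\in[1/2,2]$. The first and second derivatives of $\varrho$ in $(x,z)$ are bounded by an absolute constant.

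For visit times $\bt=(t_1,\dots,t_k)$, put $t_0=0$ and $t_{k+1}=1$. For a continuous path $z$, put $\varrho_j(u)=\varrho\{u,t_{j-1},z(t_{j-1}),z(u)\}$. The likelihood of $\bt$ under the intensity $\varrho$, relative to a unit-rate Poisson process, is
\[
\Lambda_{\bt}(z)=\prod_{j=1}^k\varrho_j(t_j)\ \exp\Big\{1-\sum_{j=1}^{k+1}\int_{t_{j-1}}^{t_j}\varrho_j(u)\,du\Big\}.
\]
Let $F_{\bt}(z)=\Lambda_{\bt}(z)-H\{1,z(1)\}$.

\begin{lem}
$E\{F_{\bt}(X)\mid X(t_1),\dots,X(t_k)\}=0$ for all $\bt$ and all values of the conditioning variables.
\end{lem}

\begin{proof}
Fix $(s,x)$ and suppress these arguments. Let $Q(t,z)$ be the mean of $\exp[-\int_s^t\varrho\{u,X(u)\}du]$ given $X(s)=x$ and $X(t)=z$. Differentiating the exponential and using the Markov property gives
\begin{equation}\label{eq:volterra}
Q(t,z)=1-\int_s^tE\big[(\varrho Q)\{u,X(u)\}\mid X(s)=x,X(t)=z\big]du .
\end{equation}
By Gronwall's inequality, \eqref{eq:volterra} has at most one bounded solution. By \eqref{eq:varrho}, the function $Q$ defined by
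\begin{equation}\label{eq:gap}
(\varrho Q)(t,z)=e^{-(t-s)}H(t,z)/H(s,x)
\end{equation}
is a bounded solution, so \eqref{eq:gap} holds. By \eqref{eq:volterra} and the martingale property,
\[
E[Q\{1,X(1)\}\mid X(s)=x]=1-\int_s^1e^{-(u-s)}du=e^{-(1-s)} .
\]
Given $X(t_1),\dots,X(t_k)$, the segments of $X$ between these times are independent. Each of the first $k$ segments contributes a factor \eqref{eq:gap} to the conditional mean of $\Lambda_{\bt}(X)/e$, and the last contributes $e^{-(1-t_k)}$. The product telescopes, so the conditional mean of $\Lambda_{\bt}(X)$ is $H\{t_k,X(t_k)\}$. This is also the conditional mean of $H\{1,X(1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $\theta=1/20$.

(a) Let $v(t)=t$. In $M$, let $Y$ be standard Brownian motion and let the intensity be $\varrho$. Substituting $u=s+R(t-s)$ in \eqref{eq:varrho} shows that $\varrho$ has bounded derivatives in $(t,z)$, so Assumption 3 holds. In $M'$, let $Y$ have density $H\{1,Y(1)\}\le2$ with respect to Wiener measure, and let the intensity be $1$. Take as reference a Brownian motion with independent unit-rate Poisson visits. The two laws of $O$ have densities given by the conditional means of $\Lambda_{\bt}(Y)$ and $H\{1,Y(1)\}$ given $O$. These agree by Lemma 1. The mean of $Y(t)$ is $0$ in $M$. In $M'$ it is $\theta e^{-1/2}t$, by Gaussian integration by parts.

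(b) Let $Y(t)=\xi t$ with $\xi\in\{-1,1\}$. In $M'$, let $P(\xi=1)=(1+\theta)/2$ and let the intensity be $1$. In $M$, let $P(\xi=1)=1/2$. Let the intensity be $1$ after the first visit, and before it be
\[
\frac{(1+\theta\,\mathrm{sgn}\,y)e^{-t}}{1-(1+\theta\,\mathrm{sgn}\,y)(1-e^{-t})}.
\]
In both models $(T_1,\xi)$ has density $(1+\theta\xi)e^{-t}/2$ for $t<1$, the probability of no visit is $e^{-1}$, and later visits have the same law. The means of $Y(t)$ are $0$ and $\theta t$.
\end{proof}

\section*{Appendix B: Rates of convergence}

\subsection*{Appendix B.1: Proof of Theorem 3}

We use the following consequence of Theorem 2.14.1 of van der Vaart and Wellner (1996). Let $\{f_\vartheta\}$ be indexed by a metric space whose logarithmic $\epsilon$-covering numbers are $O(\epsilon^{-\tau})$, with $\tau<2$. If $|f_\vartheta|\le F$ and $|f_\vartheta-f_{\vartheta'}|\le F\,\mathrm{dist}(\vartheta,\vartheta')$, then
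\begin{equation}\label{eq:max}
E\sup_\vartheta|\Pn f_\vartheta-Ef_\vartheta|^2\le C\,EF^2/n .
\end{equation}

\begin{proof}
Let $N_h=\sum_kJ_k$. Since $\rho\le K$, the visits can be realized as a subset of a Poisson process of rate $K$. Then $N_h$ is at most the number of pairs of Poisson points within distance $h$. Counting two such pairs according to whether they share two, one, or no points gives $EN_h^2\le C(h+h^2+h^2)\le Ch$. Also $EN^2\le C$. Assumption 5 gives $e(h)\le Ch^{2\beta-1}$.

The map $(W_1,W_2)\mapsto\kappa(W_1/W_2-1)$ is bounded and Lipschitz on $\mathcal{W}^2$ in the norm $\|\cdot\|_{\rm L}$. Across a close pair, a regular $\phi$ changes by at most $2h^\beta\|\phi\|_{\rm L}$. So \eqref{eq:max} applies to $G_h(W,\phi)-D(\phi)$, indexed by $\mathcal{W}^3$, with $F=C(h^{\beta-2}N_h+N+1)$. Let $U_n$ be the supremum of the absolute difference between the sample and population means of this class. Since $n^{-1/2}=h^{\beta+1/2}$,
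\[
EU_n\le Cn^{-1/2}h^{\beta-3/2}=Ch^{2\beta-1}.
\]
Proposition 1(a) gives $\mathcal{Q}_n(1/\nu)\le U_n+Ce(h)$. Let $\widehat\chi=\widehat W\nu-1$. Since $1/\nu\in\mathcal{W}$, we have $\kappa\widehat\chi\in\Phi$. Proposition 1(b) then gives
\[
\tfrac12\|\widehat\chi\|^2\le\mathcal{Q}_n(\widehat W)+U_n+Ce(h)\le2U_n+n^{-1}+Ce(h).
\]
Hence $E\|\widehat\chi\|^2\le Ch^{2\beta-1}$.

Next let $\Psi(W)=h^{-1}\sum_kJ_kW(T_k,O_{k-1},Y_k)g(T_k,Y_k)$. By \eqref{eq:tilt} and \eqref{eq:occ}, uniformly over fixed $W\in\mathcal{W}$,
\[
E\Psi(W)=E\int_0^1(W\nu)\{t,\Ob(t),Y(t)\}\,g\{t,Y(t)\}\,dt+O(h^\beta).
\]
So $|E\Psi(W)-\psi|\le\|W\nu-1\|+Ch^\beta$. By \eqref{eq:max} with $F=CN_h/h$,
\[
E\sup_W|\Pn\Psi(W)-E\Psi(W)|^2\le C/(nh)=Ch^{2\beta}.
\]
Therefore $E(\widehat\psi-\psi)^2\le Ch^{2\beta-1}=Cn^{-(2\beta-1)/(2\beta+1)}$.
\end{proof}

\subsection*{Appendix B.2: Proof of Theorem 4}

\begin{proof}
For the upper bound, extend functions on $\mathcal{D}$ by truncating $x$ and $y$ to $[-1,1]$. The weight $1/\nu=1/\{\rho(t,s,x,y)\rho(t,t,y,y)\}$ lies in the class $\mathcal{W}$ of functions on $\mathcal{D}$ with values in $[1/4,4]$ and derivatives up to order $m$ bounded by a fixed constant. On a bounded convex set in $\mathbb{R}^4$, a ball of $C^{m-1}$ has logarithmic covering numbers $O(\epsilon^{-4/(m-1)})$ in the supremum norm (van der Vaart and Wellner, 1996, Theorem 2.7.1). Applying this to $W$ and its first derivatives gives Assumption 6 with $\tau=4/(m-1)<2$. Theorem 3 now gives the upper bound.

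For the lower bound, we smooth the pair of models from Appendix A.3 at the scale $h$ and magnify the outcome over time. Throughout, $n$ is large.

\medskip\noindent\underline{Part 1: two models.}

Let
\[
h=n^{-1/(2\beta+1)},\qquad\eta=(\beta-\tfrac12)\log(1/h),\qquad\sigma=e^{-\eta}\eta^{-3},\qquad\theta=\eta^{-m-1}.
\]
Then $\eta$ is a constant multiple of $\log n$, $\eta h\le1$, $e^{-2\eta}=n^{-(2\beta-1)/(2\beta+1)}$, and $\sigma^2h^2=n^{-1}\eta^{-6}$. With $B$ a standard Brownian motion, define
\[
X(t)=\sigma\int_0^te^{-\eta u}dB(u),\qquad\widetilde X(t)=\frac1h\int_0^h\{X(t+r)-X(r)\}\,dr,\qquad Y(t)=e^{\eta t}\widetilde X(t).
\]
Let $H$, $\varrho$, and $F_{\bt}$ be as in Appendix A.3 for the process $X$. In model $M_0$, $Y$ has its Gaussian law and the intensity is
\[
\rho_0(t,s,x,y)=\varrho(t,s,e^{-\eta s}x,e^{-\eta t}y).
\]
In model $M_1$, the Gaussian law is reweighted by $H\{1,\widetilde X(1)\}=1+\theta\sin\widetilde X(1)$, and the intensity is $1$.

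We check that $\rho_0$ is admissible. Substitute $u=s+r(t-s)$ in \eqref{eq:varrho}. The ratio in \eqref{eq:bridge} becomes $R=R_r\{2\eta(t-s)\}$, where $R_r(w)=(1-e^{-rw})/(1-e^{-w})$. Each derivative of $R_r$ is bounded on $w\ge0$, uniformly in $r\in[0,1]$. So on $\mathcal{D}$ the numerator and denominator of $\rho_0$ both have the form $1+\theta f$, where the derivatives of $f$ of order $j$ are $O(\eta^j)$. The derivatives of $\rho_0$ of orders $1,\dots,m$ are therefore at most $C\theta\eta^m\le1$.

Next we check the trajectories. Consider the event that
\begin{equation}\label{eq:event}
e^{\eta s}|X(t)-X(s)|\le\sigma\eta\max(t-s,h)^{1/2}\quad\text{for all }0\le s\le t\le2 .
\end{equation}
For multiples $s'<t'$ of $h$, the Gaussian martingale $e^{\eta s'}\{X(\cdot)-X(s')\}$ has variance at most $\sigma^2(t'-s')$ at $t'$. Its absolute value exceeds $\sigma\eta(t'-s')^{1/2}/10$ on $[s',t']$ with probability at most $2e^{-\eta^2/200}$. Enclose $[s,t]$ in the smallest such interval and take a union bound. This shows that \eqref{eq:event} fails with probability at most $Ch^{-2}e^{-\eta^2/200}=o(n^{-2})$, in either model.

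We have $\widetilde X'(t)=\{X(t+h)-X(t)\}/h$. So on the event \eqref{eq:event}, for $0\le s\le t\le1$,
\[
e^{\eta s}|\widetilde X(t)-\widetilde X(s)|\le\sigma\eta\min\{(t-s)h^{-1/2},(t-s)^{1/2}\}\le\sigma\eta h^{1/2-\beta}(t-s)^\beta=\eta^{-2}(t-s)^\beta ,
\]
and $|\widetilde X(t)|\le\sigma\eta$. Consequently
\[
|Y(t)-Y(s)|\le\eta^{-2}(t-s)^\beta+\eta e^\eta(t-s)\,\sigma\eta\le(t-s)^\beta .
\]
Since $Y(0)=0$, also $|Y|\le1$. Thus, conditioning the law of $Y$ on this H\"older bound puts both models in $\mathcal{M}(\beta,m)$. The conditioning changes the law of the sample by $o(1)$ in total variation. Because $EY(t)^2\le2$, it changes $\psi$ by $o(1/n)$. It therefore suffices to work with the unconditioned models.

\medskip\noindent\underline{Part 2: separation of the means.}

Write $\langle f,g\rangle=\int_0^\infty f(u)g(u)e^{-2\eta u}du$, with norm $\|\cdot\|_\eta$. Let $\xi(f)=\int f(u)e^{-\eta u}dB(u)$ and $\widetilde f=h^{-1}\int_0^hf(\cdot-r)\,dr$. With $q_t=1_{(0,t]}$, we have $X(t)=\sigma\xi(q_t)$ and $\widetilde X(t)=\sigma\xi(\widetilde q_t)$.

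In $M_0$ the target is $\psi_0=0$. The inner product $\langle\widetilde q_t,\widetilde q_1\rangle$ is nonnegative, and is at least $c/\eta$ for $t\ge1/2$. Gaussian integration by parts gives
\begin{equation}\label{eq:sep}
\psi_1=\theta\,E\{\cos\widetilde X(1)\}\int_0^1e^{\eta t}\sigma^2\langle\widetilde q_t,\widetilde q_1\rangle\,dt\ \ge\ c\,\theta\sigma^2e^\eta\eta^{-2}=c\,e^{-\eta}\eta^{-m-9}.
\end{equation}

\medskip\noindent\underline{Part 3: the effect of smoothing on the observed increments.}

Fix visit times $\bt=(t_1,\dots,t_k)$. For $j\le k$, let $\ell_j=t_j-t_{j-1}$ and $f_j=1_{(t_{j-1},t_j]}$, and put
\[
w_j=e^{-2\eta t_{j-1}},\qquad g_j=\min(1,\ell_j/h),\qquad b_j=\frac{1-e^{-2\eta\ell_j}}{2\eta g_j},
\]
so that $\|f_j\|_\eta^2=w_jb_jg_j$. Let $\varphi_j=f_j/\|f_j\|_\eta$ and $\varphi_j^\circ=\widetilde f_j/\|\widetilde f_j\|_\eta$.

If $r,r'\in[0,h]$ and $|r-r'|\le\ell_j/2$, then $\langle f_j(\cdot-r),f_j(\cdot-r')\rangle\ge e^{-2\eta h}\|f_j\|_\eta^2/2$. Such pairs fill at least a fraction $g_j/2$ of $[0,h]^2$. Hence $\|\widetilde f_j\|_\eta^2\ge cw_jb_jg_j^2$. We also have $0\le\widetilde f_j\le g_j$ and $\langle1,\widetilde f_j\rangle\le w_jb_jg_j$. Therefore
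\begin{equation}\label{eq:phi}
0\le\varphi_j^\circ\le C(w_jb_j)^{-1/2},\qquad\langle1,\varphi_j^\circ\rangle\le C(w_jb_j)^{1/2}.
\end{equation}

Define vectors $\alpha(t)$ and $\alpha^\circ(t)$ in $\mathbb{R}^k$ by $\alpha_j(t)=\langle q_t,\varphi_j\rangle$ and $\alpha_j^\circ(t)=\langle\widetilde q_t,\varphi_j^\circ\rangle$. We claim that
\begin{equation}\label{eq:alpha}
|\alpha_j^\circ(t)-\alpha_j(t)|\le Chb_j^{-1/2}.
\end{equation}
If $\ell_j\le h$, then $b_j\le h$ and both terms are at most $Ch^{1/2}$, which gives the claim. Suppose $\ell_j>h$. Smoothing changes the indicator of an interval by at most $2h$ in the unweighted $L_1$ norm, and the weight is at most $w_j$ on the supports of $f_j$ and $\widetilde f_j$. So
\[
|\langle\widetilde q_t,\widetilde f_j\rangle-\langle q_t,f_j\rangle|\le4hw_j,\qquad\big|\|\widetilde f_j\|_\eta^2-\|f_j\|_\eta^2\big|\le4hw_j .
\]
Both squared norms lie between $cw_jb_j$ and $w_jb_j$, and $0\le\langle q_t,f_j\rangle\le w_jb_j$. Dividing gives \eqref{eq:alpha}.

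Write the Gram matrix of $\varphi_1^\circ,\dots,\varphi_k^\circ$ as $I+\Gamma$, where $\Gamma$ has zero diagonal. For $i<j$, the supports of $\varphi_i^\circ$ and $\varphi_j^\circ$ overlap in a set of length at most $h$, on which the weight is at most $w_j\le(w_iw_j)^{1/2}$. By \eqref{eq:phi},
\begin{equation}\label{eq:gram}
0\le\Gamma_{ij}\le Ch(b_ib_j)^{-1/2},\qquad|\{\Gamma\alpha^\circ(t)\}_i|\le Ckhb_i^{-1/2}.
\end{equation}

\medskip\noindent\underline{Part 4: comparison of the conditional means.}

Let $\Delta_{\bt}=E\{F_{\bt}(\widetilde X)\mid\widetilde X(t_1),\dots,\widetilde X(t_k)\}$, computed under the Gaussian law. We show that
\begin{equation}\label{eq:delta}
E\Delta_{\bt}^2\le C^{k+1}\sigma^2h^2\Big\{1+\sum_jb_j^{-1}+\sum_{i\ne j}(b_ib_j)^{-1}\Big\}.
\end{equation}

Replace the integrals in $F_{\bt}$ by Riemann sums. The result is a smooth function of finitely many values of the path. The absolute values of its first and second partial derivatives sum to at most $C^{k+1}$, uniformly in the mesh. In particular, $F_{\bt}$ is $C^{k+1}$-Lipschitz in the supremum norm. Now take two Gaussian vectors with means $\mu_0,\mu_1$ and covariances $\Sigma_0,\Sigma_1$, and interpolate both linearly. By Gaussian integration by parts, the derivative of the mean of a smooth function $F$ along this path is
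\[
\sum_i(\mu_1-\mu_0)_i\,E\partial_iF+\tfrac12\sum_{i,j}(\Sigma_1-\Sigma_0)_{ij}\,E\partial_{ij}F .
\]
Letting the mesh tend to zero shows that, for continuous Gaussian processes $U_0$ and $U_1$,
\begin{equation}\label{eq:interp}
|EF_{\bt}(U_1)-EF_{\bt}(U_0)|\le C^{k+1}\big(\sup|EU_1-EU_0|+\sup|\mathrm{cov}\,U_1-\mathrm{cov}\,U_0|\big).
\end{equation}

First suppose the operator norm of $\Gamma$ exceeds $1/2$. Lemma 1 gives $EF_{\bt}(X)=0$. The Lipschitz property and Doob's inequality then give $E\Delta_{\bt}^2\le EF_{\bt}(\widetilde X)^2\le C^{k+1}\sigma^2$. By \eqref{eq:gram},
\[
\tfrac14\le\sum_{i\ne j}\Gamma_{ij}^2\le Ch^2\sum_{i\ne j}(b_ib_j)^{-1},
\]
so \eqref{eq:delta} holds in this case.

Now suppose the operator norm is at most $1/2$, and let $\widehat\alpha=(I+\Gamma)^{-1/2}\alpha^\circ$. Since $|(1+x)^{-1/2}-1|\le|x|$ for $|x|\le1/2$, we have $|\widehat\alpha(t)-\alpha^\circ(t)|\le|\Gamma\alpha^\circ(t)|$. By \eqref{eq:alpha} and \eqref{eq:gram},
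\[
a:=\sup_t|\widehat\alpha(t)-\alpha(t)|\le Ckh\Big(\sum_jb_j^{-1}\Big)^{1/2}.
\]
Conditioning on $\widetilde X(t_1),\dots,\widetilde X(t_k)$ is the same as conditioning on the standard normal vector $\zeta=(I+\Gamma)^{-1/2}\{\xi(\varphi_j^\circ)\}_{j\le k}$. Given $\zeta$, the process $\widetilde X$ is Gaussian with mean and covariance
\[
\sigma\widehat\alpha(t)^\top\zeta,\qquad\sigma^2\{\langle\widetilde q_s,\widetilde q_t\rangle-\widehat\alpha(s)^\top\widehat\alpha(t)\}.
\]
Compare this with the law of $X$ given that $\{\xi(\varphi_j)\}_{j\le k}$ takes the same value $\zeta$. That law is Gaussian with mean and covariance
\[
\sigma\alpha(t)^\top\zeta,\qquad\sigma^2\{\langle q_s,q_t\rangle-\alpha(s)^\top\alpha(t)\},
\]
and under it $F_{\bt}$ has mean zero by Lemma 1. The two means differ by at most $\sigma a|\zeta|$. Bessel's inequality gives $|\alpha|,|\widehat\alpha|\le1$, so the covariances differ by at most $\sigma^2(4h+2a)$. By \eqref{eq:interp},
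\[
|\Delta_{\bt}|\le C^{k+1}\sigma\{h+a(1+|\zeta|)\}.
\]
Since $E|\zeta|^2=k$, this proves \eqref{eq:delta}.

\medskip\noindent\underline{Part 5: the testing bound.}

Take as reference the Gaussian law of $Y$ with independent unit-rate Poisson visits. Let $p_0$ and $p_1$ be the densities of $O$ under $M_0$ and $M_1$. Observing $Y(t_j)$ is equivalent to observing $\widetilde X(t_j)$, so $p_0-p_1=\Delta_{\bt}$. Also $p_1\ge1/2$.

The inequality $x/(1-e^{-x})\le1+x$ gives $b_j^{-1}\le2\eta+1/\max(\ell_j,h)$, and hence $\int_0^1b_j^{-1}d\ell_j\le C\eta$. A product of $l$ distinct factors $b_j^{-1}$ therefore has integral at most $(C\eta)^l/(k-l)!$ over $\{0<t_1<\dots<t_k<1\}$. By \eqref{eq:delta}, the chi-squared divergence between the two laws of $O$ satisfies
\[
E\frac{(p_0-p_1)^2}{p_1}\le2\sum_{k\ge0}e^{-1}\int E\Delta_{\bt}^2\,d\bt\le C\sigma^2h^2\eta^2=\frac{C}{n\eta^4}.
\]
The Kullback--Leibler divergence between the two samples of size $n$ is thus at most $C\eta^{-4}$. By Pinsker's inequality, their total variation distance $\mathrm{TV}$ tends to zero.

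For any estimator, the probabilities under the two models of an error of at least $|\psi_1-\psi_0|/2$ sum to at least $1-\mathrm{TV}$. Its larger mean squared error is therefore at least $(\psi_1-\psi_0)^2(1-\mathrm{TV})/8$. By Part 1 and \eqref{eq:sep}, the minimax risk is at least
\[
c\,e^{-2\eta}\eta^{-2m-18}\ \ge\ c\,n^{-(2\beta-1)/(2\beta+1)}(\log n)^{-2m-18}. \qedhere
\]
\end{proof}

\end{document}
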